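\documentclass[12pt,reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{question}{Question}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand\norm[1]{\left\|#1\right\|}
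\newcommand\set[1]{\left\{#1\right\}}
\newcommand\idist[1]{\langle#1\rangle}

\begin{document}
\title{Cylinder flows with generic frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a measurable subset of a torus, we consider the cylinder flow which records the discrepancy of the visits of a translation orbit to that set. We prove that this flow is ergodic for almost every translation, in every dimension and with no regularity assumption on the set. The same holds for the joint discrepancy of any finite number of polytopes. This settles the ergodicity problem for convex bodies and polyhedra over typical toral translations. We also obtain results for frequencies confined to a coset of a circle, for fixed badly approximable frequencies, and for polynomial sequences.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}
Let $E$ be a subset of the torus $\bT^d=\bR^d/\bZ^d$, of measure $|E|$, and let $\al\in\bT^d$. A basic object in the theory of uniform distribution is the error
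$$\#\set{0\le j<n: x+j\al\in E}-n|E|.$$
Viewed as a function of $n$, it is a deterministic walk on the line. We ask whether this walk is ergodic. For an interval in the circle the answer has been known since the work of Oren \cite{Oren}. The classical proofs rest on the Denjoy--Koksma inequality, which is not available when $d\ge2$. We show that for almost every $\al$ the answer is positive, whatever the set $E$ is. The results are stated in \S\ref{results} and compared with earlier work in \S\ref{applications}.

The strategy has a parallel in Shapira's study of the values of functions on grids \cite{Sh}. There, one part of the data is frozen and the other moves on a torus. A test on characters shows that a sequence of homomorphisms spreads the moving part over a coset of a subtorus. Recurrence and an inheritance lemma then carry what is seen on the coset back to the original point. Our argument has analogous steps, with the homomorphisms $(x,\al)\mapsto x+j\al$, and with recurrence of the walk in place of recurrence of a lattice. Two further tools are needed, the Crossing and the Overlap lemmas of \S\ref{tools}. Our Mixing and Inheritance lemmas are proved here, so the statements of \cite{Sh} which were corrected in \cite{MRS} play no role.

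\subsection{Basic notions}
Let $T$ be an invertible measure preserving map of a standard probability space $(X,\mu)$. A \textit{simple cocycle} is a measurable map $\vp:X\to\bR^r$ of integral zero which takes finitely many values, each on a set of positive measure. We put $\vp_n=\sum_{j=0}^{n-1}\vp\circ T^j$, and let $G$ be the closed subgroup of $\bR^r$ generated by the values of $\vp$. The \textit{cylinder flow} of $\vp$ over $T$ is the map
$$T_\vp:X\times G\to X\times G,\qquad T_\vp(z,t)=(Tz,t+\vp(z)).$$
It preserves the product of $\mu$ with the Haar measure of $G$. It is \textit{ergodic} if its bounded measurable invariant functions are constant almost everywhere. The \textit{growth exponent} of $\vp$ is
$$\be(T,\vp)=\limsup_{n\to\infty}\frac{\log(1+\norm{\vp_n}_1)}{\log n}.$$
The main example is $\vp_E=1_E-|E|$, where $0<|E|<1$. In this case $G=\bR$ if $|E|$ is irrational, and $G=q^{-1}\bZ$ if $|E|=p/q$ in lowest terms.

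We use the supremum norm on $\bR^r$ and the Euclidean norm on $\bR^d$. We write $e(t)=e^{2\pi it}$, and $\idist{\cdot}$ for the distance to the nearest integer point. The letter $j$ always denotes a nonnegative integer.

\subsection{Translations along a subtorus}\label{family}
For a rational subspace $U<\bR^d$ and $w\in\bT^d$, we denote by $\lam_{w+U}$ the translate by $w$ of the Haar probability measure of the subtorus defined by $U$. To let the frequency move along a subtorus while everything else stays fixed, we use the following setting.

Let $S$ be an invertible ergodic map of a standard probability space $(Y,\nu)$. Let $K$ be a torus with Haar measure $\lam$, and let $\psi:Y\to K$ be measurable. Put $X=Y\times K$, $\mu=\nu\times\lam$, and for $\al\in K$,
\begin{equation}\label{Talpha}
T_\al(y,x)=(Sy,\;x+\psi(y)+\al).
\end{equation}
For $z=(y,x)$ and $h\in K$ we write $z+h=(y,x+h)$. These translations commute with every $T_\al$. When $Y$ is a point and $\psi=0$, the map $T_\al$ is the translation of $K$ by $\al$. A map $g$ on $X$ is \textit{$K$-invariant} if for each $h\in K$ we have $g(z+h)=g(z)$ for almost every $z$.

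\begin{definition}\label{admissible}
A measurable map $g$ from $X$ to a finite set is \textit{admissible} if one of the following holds.
\begin{enumerate}
\item[(I)] $g(y,x)$ does not depend on $y$.
\item[(II)] $K=\bT$, and $g(y,\cdot)$ is a step function whose number of jumps is a $\nu$-integrable function of $y$.
\end{enumerate}
\end{definition}

\subsection{The group of periods}
An element $v\in G$ is a \textit{period} if $F(z,t+v)=F(z,t)$ almost everywhere, for every bounded measurable $T_\vp$-invariant function $F$. The periods form a closed subgroup $\cE<G$. It coincides with Schmidt's group of essential values \cite{Sch1}. Let $\Lambda$ be the closed group generated by the differences of the values of $\vp$, and let $b$ be any one of these values.

\begin{lemma}\label{reduction}
Suppose that $T$ is ergodic and $\Lambda\subset\cE$. Then $T_\vp$ is ergodic if and only if there is no nontrivial character $\chi$ of $G/\Lambda$ such that $\chi(b)$ is an eigenvalue of $T$.
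\end{lemma}
\begin{proof}
Since $b=\int(b-\vp)\,d\mu$ lies in the linear span of $\Lambda$, the group $G/\Lambda$ is compact. An invariant function descends to $X\times G/\Lambda$, where the flow is the product of $T$ with the translation by $b$. Expand the function as $\sum_\chi F_\chi(z)\chi(t)$. Invariance means that $\chi(b)\,F_\chi\circ T=F_\chi$ for every $\chi$, and the lemma follows.
\end{proof}

The multiples of $b$ are dense in $G/\Lambda$, so $\chi(b)\ne1$ whenever $\chi$ is nontrivial. For $\vp_E$ we have $\Lambda=\bZ$, and the numbers $\chi(b)$ are the powers of $e(|E|)$.

The next lemma is our source of periods. Roughly, if a small translation changes a returning orbit segment by $v$, then $v$ is a period. We call a sequence of finite sets $H_l\subset K$ \textit{small} if their cardinalities are bounded and every neighborhood of $0$ contains all but finitely many of them.

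\begin{lemma}[Inheritance]\label{inheritance}
Let $T=T_\al$ be ergodic and let $V\subset G$ be finite. Suppose that there are $c>0$ and a small sequence $H_l$ with the following property. For every $l$ and every $B\subset X$ with $\mu(B)\le c$, there exist $z\in X$, $n\ge1$ and $h\in H_l$ such that
$$z\notin B,\qquad T^nz\notin B,\qquad |\vp_n(z)|\le1,\qquad \vp_n(z+h)-\vp_n(z)\in V+\cE.$$
Then $V$ contains a period.
\end{lemma}
\begin{proof}
Suppose not. For each $v\in V$ choose a bounded invariant function $F_v$ which is not $v$-periodic. After convolving in $t$ with a suitable element of $C_c(G)$, we may assume that $F_v(z,\cdot)$ is continuous for every $z$. Put $F=(F_v)_{v\in V}$. There is a conull $T$-invariant set $X_0$ such that for $z\in X_0$ the function $F(z,\cdot)$ is $\cE$-periodic and $F(Tz,t+\vp(z))=F(z,t)$ for all $t$.

The set of $z\in X_0$ for which $F(z,\cdot)$ is $v$-periodic is invariant and not conull, hence null. So there are $R,\eps>0$ such that outside a set of measure $c/2$,
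\begin{equation}\label{not periodic}
\sup_{|t|\le R}|F(z,t+v)-F(z,t)|>2\eps\qquad\text{for all }v\in V.
\end{equation}
Let $R'=R+1+\max_V|v|$. Translations are continuous in measure and the sequence $H_l$ is small. Thus for some $l$, outside a set of measure $c/2$,
\begin{equation}\label{continuity}
\sup_{|t|\le R'}|F(z+h,t)-F(z,t)|\le\eps\qquad\text{for all }h\in H_l.
\end{equation}
Let $B$ be the union of these two exceptional sets with the null set of points $z$ for which $z$, or some point of $z+H_l$, lies outside $X_0$.

Take $z,n,h$ as in the hypothesis. Put $s=\vp_n(z)$, and choose $v\in V$ with $\vp_n(z+h)\in s+v+\cE$. For $|t|\le R$ we have
$$F(z+h,t)=F(T^nz+h,t+s+v),\qquad F(z,t+v)=F(T^nz,t+s+v).$$
Applying \eqref{continuity} at $z$ and at $T^nz$ gives $|F(z,t+v)-F(z,t)|\le2\eps$. This contradicts \eqref{not periodic}.
\end{proof}

\section{Examples and results}\label{results}
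\subsection{Main theorem}
We begin with the case which is simplest to state.

\begin{theorem}\label{simple}
Let $d\ge1$ and let $E\subset\bT^d$ be any measurable set with $0<|E|<1$. For almost every $\al\in\bT^d$, the cylinder flow of $\vp_E$ over the translation by $\al$ is ergodic.
\end{theorem}

We deduce it from the following theorem, whose proof is given in \S\ref{proofs}.

\begin{theorem}\label{main}
In the setting of \S\ref{family}, let $\vp:X\to\bR^r$ be an admissible simple cocycle, and let $\cE_\al$ be its group of periods over $T_\al$. For $\lam$-almost every $\al\in K$ the following holds. If $T_\al$ is ergodic and $\be(T_\al,\vp)<1/r$, then $\vp$ modulo $\cE_\al$ is $K$-invariant.
\end{theorem}

Two observations will let us check the growth condition. First, suppose that the system depends on a parameter in a probability space. Then
\begin{equation}\label{BC}
\int\norm{\vp_n}_1\ll n^{\theta}\quad\text{implies that}\quad \be\le\theta\ \text{ almost surely}\qquad(\theta\ge0).
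\end{equation}
Indeed, one applies the Borel--Cantelli lemma along the powers of $2$, and then uses the subadditivity of $\norm{\vp_n}_1$. Second, let $f\in L^2(\mu)$ have integral zero on almost every coset $\set{y}\times K$. The Mixing lemma (Lemma \ref{mixing}) gives, for the sums $f_n$ formed with $T_\al$,
\begin{equation}\label{variance}
\int_K\norm{f_n}_2^2\,d\lam(\al)=n\norm{f}_2^2.
\end{equation}

\subsection{Several sets at once}
Recall that $E\subset\bT^d$ has \textit{finite perimeter} if $|E\triangle(E+h)|=O(|h|)$. Convex bodies have this property, and so do their finite Boolean combinations.

\begin{theorem}\label{vector}
Let $\vp:\bT^d\to\bR^r$ be a simple cocycle satisfying one of the following conditions.
\begin{enumerate}
\item[(a)] $r=1$.
\item[(b)] The level sets of $\vp$ have finite perimeter, and $r(d-1)<2d$.
\item[(c)] Up to null sets, the level sets of $\vp$ are finite unions of polytopes.
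\end{enumerate}
Then for almost every $\al\in\bT^d$, the cylinder flow of $\vp$ over the translation by $\al$ is ergodic.
\end{theorem}
Theorem \ref{simple} is contained in case (a).
\begin{proof}
Take $Y$ to be a point and $K=\bT^d$, so that $\vp$ is admissible of type (I). We claim that $\be<1/r$ for almost every $\al$. In case (a), \eqref{BC} and \eqref{variance} give $\be\le1/2$.

In the other cases we split the Fourier series of $\vp$ at $|k|=R$. For $k\neq0$ the point $k\cdot\al$ is uniformly distributed, and the Dirichlet kernel has $L^1$ norm $O(\log n)$. Using this for the low frequencies and \eqref{variance} for the high ones, we get for $n,R\ge2$
\begin{equation}\label{split}
\int\norm{\vp_n}_1d\al\ll\log n\sum_{|k|\le R}|\hat\vp(k)|+\Big(n\sum_{|k|>R}|\hat\vp(k)|^2\Big)^{1/2}.
\end{equation}
Finite perimeter gives $\norm{\vp(\cdot+h)-\vp}_2^2\ll|h|$. Averaging over $|h|\le1/R$ and using Parseval's identity, we obtain
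\begin{equation}\label{tail}
\sum_{|k|>R}|\hat\vp(k)|^2\ll R^{-1}.
\end{equation}
By Cauchy--Schwarz on dyadic shells, $\sum_{|k|\le R}|\hat\vp(k)|\ll R^{(d-1)/2}\log R$. The choice $R=n^{1/d}$ in \eqref{split} yields $\be\le(d-1)/(2d)$, which proves the claim in case (b).

For case (c), let $P$ be a convex polytope. Applying the divergence theorem successively on its faces gives
$$|\widehat{1_P}(\xi)|\ll\sum\prod_{i=1}^d(1+|\xi\cdot u_i|)^{-1}.$$
The sum is over the complete flags of faces of $P$, and $u_1,\dots,u_d$ is an orthonormal basis such that $u_1,\dots,u_i$ span the direction of the $i$-dimensional face of the flag. Each product varies by a bounded factor on unit cubes. Comparison with an integral therefore gives $\sum_{|k|\le R}|\hat\vp(k)|\ll(\log R)^d$. The choice $R=n$ yields $\be=0$, and the claim is proved.

Almost every translation is ergodic, so Theorem \ref{main} shows that $\vp$ is constant modulo $\cE_\al$ for almost every $\al$. That is, $\Lambda\subset\cE_\al$. The eigenvalues of the translation are the numbers $e(k\cdot\al)$. For almost every $\al$, none of these equals any of the countably many numbers $\chi(b)\neq1$. Lemma \ref{reduction} finishes the proof.
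\end{proof}

\subsection{Frequencies on a coset}
For sets of finite perimeter it is enough to let a single coordinate of the frequency vary.

\begin{theorem}\label{coset}
Let $d\ge2$ and let $U<\bR^d$ be a rational line. Suppose that $w\in\bT^d$ satisfies $\idist{k\cdot w}\gg|k|^{-\tau}$ for some $\tau>0$ and all nonzero $k\in\bZ^d\cap U^\perp$. Let $E\subset\bT^d$ be a set of finite perimeter which is not $U$-invariant up to null sets. Then for $\lam_{w+U}$-almost every $\al$, the cylinder flow of $\vp_E$ is ergodic if and only if $|E|$ is not an irrational element of $\bQ+\bQ\al_1+\dots+\bQ\al_d$.
\end{theorem}
\begin{proof}
After applying an automorphism of $\bT^d$, we may assume that $U$ is the last axis. Take $Y=\bT^{d-1}$, $K=\bT$ and $\psi=0$, and let $S$ be the translation by the first $d-1$ coordinates of $w$. Almost every $T_\al$ is ergodic. By the slicing theorem for sets of finite perimeter \cite[\S3.11]{AFP}, $\vp_E$ agrees almost everywhere with an admissible map of type (II).

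Let $f(y)$ be the mean of $\vp_E(y,\cdot)$. The sums of $\vp_E-f$ are controlled by \eqref{variance}. The Diophantine condition and \eqref{tail} give $\norm{f_n}_2\ll R^\tau+nR^{-1/2}$ for every $R\ge1$. Taking $R=n^{1/(2\tau)}$ and using \eqref{BC}, we see that $\be<1$ almost surely. Since $E$ is not $U$-invariant, Theorem \ref{main} gives $1\in\cE_\al$ almost surely. Now apply Lemma \ref{reduction}.
\end{proof}

\subsection{A fixed frequency}
A vector $\al\in\bT^d$ is \textit{badly approximable} if $\idist{q\al}\gg|q|^{-1/d}$ for all nonzero integers $q$. In the language of \cite{Sh}, the associated lattice has a bounded forward orbit under the diagonal flow. For such $\al$, the frequency may be frozen and the set moved instead. The following theorem is also proved in \S\ref{proofs}.

\begin{theorem}\label{fixed}
Let $\al\in\bT^d$ be badly approximable, and let $E$ be a measurable subset of the unit ball of $\bR^d$ with $|E|>0$. For almost every $\rho\in(0,1/4)$ and $O\in\operatorname{O}(d)$, the cylinder flow of the set $\rho OE\subset\bT^d$ over the translation by $\al$ is ergodic.
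\end{theorem}

In particular, this holds for balls of almost every radius less than $1/4$.

\section{Applications}\label{applications}
\subsection{Convex bodies and polyhedra}
On the circle, ergodicity for an interval was first proved in special cases by Conze and Keane \cite{CK} and by Schmidt \cite{Sch2}. Oren \cite{Oren} then settled it for every irrational rotation and every interval. For vector valued step functions on the circle, see \cite{CP}. These works use times at which the sums $\vp_n$ are uniformly bounded, as provided by the Denjoy--Koksma inequality.

That inequality fails on $\bT^2$, even for analytic functions \cite{Y}. For a ball in $\bT^d$ and a random frequency, the sums have size $n^{(d-1)/(2d)}$ \cite{DF1}. The following problem is among those raised in the discussion of skew products in the survey of Dolgopyat and Fayad \cite{DF2}.

\begin{question}
Let $d\ge2$. Are the cylinder flows defined by convex bodies or by polyhedra in $\bT^d$ ergodic over a typical translation?
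\end{question}

The closest results known to us are those of Chevallier and Conze. In \cite{CC1} they study recurrence and transience over translations of $\bT^2$. In \cite{CC2} they prove ergodicity for certain cocycles with discontinuities along line segments, under Diophantine conditions on the frequency and on the discontinuities. We know of no earlier ergodicity result for a set with curved boundary, such as a disc. Theorem \ref{vector} gives the following answer.

\begin{corollary}\label{answer}
Let $E_1,\dots,E_r\subset\bT^d$ be polytopes, with $r$ and $d$ arbitrary. Alternatively, let them be convex bodies, with $r(d-1)<2d$. Put $\vp=(1_{E_i}-|E_i|)_{i=1}^r$. Then for almost every $\al$ the cylinder flow of $\vp$ is ergodic, and for almost every $x$ the sequence $\vp_n(x)$ is dense in $G$.
\end{corollary}
The last assertion holds because an invertible ergodic map of a nonatomic measure space is conservative.

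\begin{remarks}
\begin{enumerate}
\item One or two convex bodies are allowed in every dimension, and three are allowed in $\bT^2$. We do not decide the case of curved bodies with $r(d-1)\ge2d$. There the sums are too large for the usual pigeonhole proof of recurrence.
\item Suppose that the $E_i$ are disjoint and that $1,|E_1|,\dots,|E_r|$ are linearly independent over $\bQ$. Then $G=\bR^r$.
\item To our knowledge, Theorem \ref{simple} is new for general measurable sets even when $d=1$. The exceptional set of frequencies must depend on $E$. Indeed, given an irrational $\al\in(0,1)$, the cocycle of the interval $[0,\al)$ is a coboundary over the rotation by $\al$.
\end{enumerate}
\end{remarks}

\subsection{Polynomial sequences}
Let $k\ge2$, let $\theta$ be irrational, and define $T:\bT^k\to\bT^k$ by
$$T(x_1,\dots,x_k)=(x_1+\theta,\;x_2+x_1,\;\dots,\;x_k+x_{k-1}).$$
The last coordinate of $T^nx$ is a polynomial in $n$ with leading coefficient $\theta/k!$. Here the dynamics supplies the moving parameter, and no Diophantine condition on $\theta$ is needed.

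\begin{corollary}
Let $E\subset\bT$ be measurable, with $0<|E|<1$. The cylinder flow of $1_E(x_k)-|E|$ over $T$ is ergodic if and only if $|E|$ is not an irrational element of $\bQ+\bQ\theta$.
\end{corollary}
\begin{proof}
An eigenfunction of $T$ involves only characters with a finite orbit under the linear part of $T$, that is, characters $e(mx_1)$. So $T$ is ergodic, and its eigenvalues are the powers of $e(\theta)$.

Write $T=T_0$ in the form \eqref{Talpha}, with $K$ the last circle. Translation of $x_{k-1}$ by $\al$ conjugates $T_0$ to $T_\al$ and preserves the cocycle. Hence $\cE_\al$ does not depend on $\al$. The cocycle is admissible of type (I), and $\be\le1/2$ by \eqref{BC} and \eqref{variance}. Theorem \ref{main} gives $1\in\cE_0$, and Lemma \ref{reduction} applies.
\end{proof}

\section{The Mixing, the Crossing and the Overlap lemmas}\label{tools}
To apply the Inheritance lemma we need an orbit segment with two properties. The walk must return close to its starting point at the end of the segment, and a small translation must change exactly one of its steps. The idea of moving a returning orbit across a discontinuity appears in the work of Chaika and Robertson on interval exchanges \cite{CR}, and in \cite{CC2}.

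The difficulty is that a return at a given time is a rare event, and we know nothing about its correlation with the discontinuities. We avoid this difficulty by counting dyadic time scales. The Crossing lemma gives the second property at most points and most scales. The Overlap lemma gives the first at a positive proportion of scales, even after an arbitrary set of small measure is discarded.

We begin with a two point version of the Mixing lemma of \cite{Sh}. The obstruction is the same relation between characters, and the underlying computation goes back to Weyl. In this form the conclusion is exact, so it can be applied to sets whose measure shrinks with time.

\begin{lemma}[Mixing lemma]\label{mixing}
Let $\ga,\ga':\bT^{d_1}\to\bT^{d_2}$ be homomorphisms and let $U<\bR^{d_1}$ be a rational subspace. Suppose that no nonzero pair of integer vectors $(m,m')$ satisfies $\ga^tm+(\ga')^tm'\in U^\perp$. Then $(\ga,\ga')$ maps each measure $\lam_{w+U}$ to the Haar measure of $\bT^{d_2}\times\bT^{d_2}$.

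In particular, fix $y\in Y$ and choose $(x,\al)$ uniformly in $K\times K$. Then the points $T_\al^j(y,x)$ are pairwise independent, and each is uniformly distributed on its coset $\set{S^jy}\times K$.
\end{lemma}
\begin{proof}
The Fourier coefficient of the image measure at $(m,m')$ is that of $\lam_{w+U}$ at $\ga^tm+(\ga')^tm'$. It vanishes unless this vector lies in $U^\perp$.

For the second assertion, the $K$-coordinate of $T_\al^j(y,x)$ is $\ga_j(x,\al)=x+j\al$, up to a translation depending only on $y$ and $j$. For $j\ne j'$, the equations $m+m'=0$ and $jm+j'm'=0$ have no nonzero solution.
\end{proof}

\begin{definition}\label{isolated}
Let $T=T_\al$ and let $g$ be a measurable map from $X$ to a finite set. Given $a\in(0,1)$, $N\in\bN$ and a finite set $H\subset K$, call $z\in X$ \textit{$(a,N,H)$-good} if for every integer $n\in[aN,2N]$ there is $h\in H$ such that
$$g(T^jz+h)\ne g(T^jz)\qquad\text{for exactly one }j<n.$$
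We say that $g$ has \textit{isolated crossings} for $T$ if for every $a\in(0,1)$ and $\eps>0$ there is a small sequence $H_l$ such that
\begin{equation}\label{average}
\liminf_{L\to\infty}\frac1L\sum_{l<L}\mu(B_l)<\eps,
\end{equation}
where $B_l$ is the set of points which are not $(a,2^l,H_l)$-good.
\end{definition}

\begin{lemma}[Crossing lemma]\label{crossing}
If $g$ is admissible and not $K$-invariant, then $g$ has isolated crossings for $T_\al$, for almost every $\al\in K$.
\end{lemma}

\begin{example}
If $g$ is the indicator function of an interval, one can take for $H$ a short arithmetic progression with step much smaller than $1/N$. As $h$ runs through it, the orbit points cross the endpoints one at a time. A general measurable set has no boundary of this kind. The elements of $H$ may then have very different sizes, and they have to be adapted to the set.
\end{example}

\begin{proof}[Proof of the Crossing lemma]
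\textbf{First step: a sufficient condition.}
For $h\in K$ let
$$D(h)=\set{z: g(z+h)\ne g(z)}.$$
Given $H=\set{h_1,\dots,h_M}$, put
$$D_i=D(h_i)\setminus\bigcup_{k<i}D(h_k),\qquad D=\bigcup_{i\le M}D_i.$$
We claim that $z$ is $(a,N,H)$-good provided that
\begin{enumerate}
\item[(i)] $T^jz\in D$ for some $j<aN$;
\item[(ii)] for each $i$, we have $T^jz\in D_i$ for at most one $j<2N$.
\end{enumerate}
Indeed, given $n\in[aN,2N]$, let $i$ be the least index such that $D_i$ is visited before time $n$. It exists by (i). None of the sets $D(h_k)$ with $k<i$ is visited before time $n$. So the visits to $D(h_i)$ before time $n$ are exactly the visits to $D_i$, and by (ii) there is just one.

\textbf{Second step: the choice of translations.}
Fix $a$ and a large integer $M$. Put $\del=M^{-2/3}$ and $C=M\del=M^{1/3}$. Let $d_i(y)$ and $d(y)$ be the $\lam$-measures of the fibers of $D_i$ and $D$ over $y$. For large $N$ we shall choose $h_1,\dots,h_M$, independent of $\al$ and tending to $0$ as $N\to\infty$, such that
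\begin{equation}\label{sizes}
\sum_{j<aN}d(S^jy)\ge\frac{aC}2,\qquad \sum_{j<2N}d_i(S^jy)\le3\del\quad(1\le i\le M)
\end{equation}
for all $y$ outside a set whose measure tends to zero.

Suppose that $g$ is of type (I). The function $\omega(h)=\mu(D(h))$ tends to $0$ as $h\to0$, and
$$\mu\big(D(h)\triangle D(h')\big)\le\omega(h-h').$$
It does not vanish identically on any neighborhood of $0$, since such a neighborhood generates $K$. So there are closed balls $W_N$ centered at $0$, with radii tending to zero, such that $\max_{W_N}\omega>C/N$ for large $N$.

We choose $h_i\in W_N$ inductively so that $\mu(D_i)=\del/N$. Given $h_1,\dots,h_{i-1}$, the function
$$h\mapsto\mu\Big(D(h)\setminus\bigcup_{k<i}D(h_k)\Big)$$
is continuous on the connected set $W_N$. It vanishes at $0$, and its maximum exceeds $(C-(i-1)\del)/N\ge\del/N$. Hence it takes the value $\del/N$ at some point $h_i$. As $g$ does not depend on $y$, we have $d_i\equiv\del/N$ and $d\equiv C/N$. This gives \eqref{sizes}.

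Suppose that $g$ is of type (II). Let $\kappa(y)$ be the number of jumps of $g(y,\cdot)$, and put $\bar\kappa=\int\kappa\,d\nu$. This is positive because $g$ is not $K$-invariant. Take $h_i=i\del/(\bar\kappa N)$, with $h_0=0$.

If $(y,x)\in D_i$, then a jump lies between $x+h_{i-1}$ and $x+h_i$. Hence $d_i(y)\le\kappa(y)\del/(\bar\kappa N)$. Moreover, $d(y)=\kappa(y)h_M$ as soon as $h_M$ is smaller than every gap between the jumps of $g(y,\cdot)$. By dominated convergence, $Nd\to C\kappa/\bar\kappa$ in $L^1(\nu)$. The ergodic theorem for $\kappa$ now gives \eqref{sizes}.

\textbf{Third step: mixing along the cosets.}
Fix $y$ satisfying \eqref{sizes}, and choose $(x,\al)$ uniformly. By the Mixing lemma, the number of $j<aN$ with $T_\al^j(y,x)\in D$ is a sum of pairwise independent indicator variables. Its mean is at least $aC/2$, and its variance is at most its mean. So (i) fails with probability at most $2/(aC)$.

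Pairwise independence also shows that (ii) fails with probability at most $M(3\del)^2$. Let $H_l$ be the set chosen for $N=2^l$, and let $B_l(\al)$ be the corresponding exceptional set for $T_\al$. Integrating over $y$, we get
\begin{equation}\label{mean bad}
\limsup_{l\to\infty}\int_K\mu(B_l(\al))\,d\lam(\al)\le\Big(\frac2a+9\Big)M^{-1/3}.
\end{equation}

Let $u_M(\al)$ be the lower limit in \eqref{average} for this sequence $H_l$. By Fatou's lemma, $\int u_M\,d\lam\to0$ as $M\to\infty$. Thus $\inf_Mu_M(\al)=0$ for almost every $\al$. It is enough to treat countably many values of $a$ tending to zero, so the lemma follows.
\end{proof}

We now turn to returns. The proof of the next lemma telescopes entropy over dyadic scales, a device familiar from fractal geometry (see for instance \cite{HS}).

\begin{lemma}[Overlap lemma]\label{overlap}
Let $\vp:X\to\bR^r$ be a simple cocycle with $\be(T,\vp)<1/r$. There are $a\in(0,1)$ and a set $\cL\subset\bN$ of lower density at least $a$ with the following property. For every $l\in\cL$ and every $B\subset X$ with $\mu(B)\le a$, there exist $z\in X$ and an integer $n\in[a2^l,2^{l+1}]$ such that
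$$z\notin B,\qquad T^nz\notin B,\qquad|\vp_n(z)|\le1.$$
\end{lemma}
\begin{proof}
Choose $\theta$ with $\be(T,\vp)<\theta<1/r$, and put $\sigma=1-r\theta$. Logarithms and entropies are taken to base $2$. The symbol $\mathbb E$ denotes the mean over $(z,t)\in X\times[0,1)^r$. Put
$$c_j=\lfloor t+\vp_j(z)\rfloor\in\bZ^r,$$
the integer part being taken in each coordinate.

For $N=2^l$, let $p$ and $p'$ be the empirical distributions of $c_j$ over $0\le j<N$ and $N\le j<2N$ respectively. Define
$$\mathcal H_l=\mathbb E\,H(p),\qquad m_l=\mathbb E\sum_{c\in\bZ^r}\min\set{p(c),p'(c)},$$
where $H$ is Shannon entropy. A distribution on $\bZ^r$ with first absolute moment $A$ has entropy at most $r\log(1+A)+O(1)$. By Jensen's inequality,
\begin{equation}\label{entropy bound}
\mathcal H_0=0,\qquad \mathcal H_L\le r\theta L+O(1).
\end{equation}

The map $(z,t)\mapsto(T^Nz,\,t+\vp_N(z)\bmod\bZ^r)$ preserves measure. The distribution $p'$ at $(z,t)$ is an integer translate of the distribution $p$ at the image point. Therefore $\mathbb E\,H(p')=\mathcal H_l$.

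For fixed $(z,t)$, choose $j$ uniformly in $[0,2N)$, and let $\xi$ record the half in which it lies. The chain rule gives
$$H\Big(\frac{p+p'}2\Big)=\frac{H(p)+H(p')}2+1-H(\xi\mid c_j).$$
Given $c_j$, let $q$ be the smaller of the two conditional probabilities of $\xi$. The mean of $q$ is $\frac12\sum_c\min\set{p(c),p'(c)}$, and the entropy of the distribution $(q,1-q)$ is at most $2\sqrt q$. Jensen's inequality yields
$$\mathcal H_{l+1}-\mathcal H_l\ge1-\sqrt{2m_l}.$$
Summing over $l$ and using \eqref{entropy bound}, we get
$$\sum_{l<L}\sqrt{2m_l}\ge\sigma L-O(1).$$
Since $m_l\le1$, the set $\cL=\set{l: m_l\ge\sigma^2/8}$ has lower density at least $\sigma/4$. Put $a=\sigma^2/32$.

Let $l\in\cL$ and $\mu(B)\le a$. For each $(z,t)$, form as many disjoint pairs $(j,j')$ as possible with $j<N\le j'<2N$ and $c_j=c_{j'}$. The mean number of pairs is $m_lN\ge4aN$. At most $aN$ of them have $j'-j<aN$, since this forces $j>N-aN$. The mean number of times $j<2N$ with $T^jz\in B$ is at most $2aN$, and each such time belongs to at most one pair.

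So for some $(z,t)$ there is a pair with $j'-j\ge aN$, $T^jz\notin B$ and $T^{j'}z\notin B$. The point $T^jz$ and the integer $n=j'-j$ have the required properties.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{fixed}}\label{proofs}
Both theorems rest on the following statement about a single system.

\begin{proposition}\label{criterion}
Let $T=T_\al$ be ergodic, and let $\vp:X\to\bR^r$ be a simple cocycle with $\be(T,\vp)<1/r$. Then the map $g=\vp\bmod\cE$ does not have isolated crossings for $T$.
\end{proposition}
\begin{proof}
Suppose that it does. Take $a$ and $\cL$ from the Overlap lemma, and take $H_l$ and $B_l$ from Definition \ref{isolated} with $\eps=a^2/2$. Since $\cL$ has lower density at least $a$, there are infinitely many $l\in\cL$ with $\mu(B_l)\le a/2$. We restrict attention to these $l$.

Let $V$ be the finite set of those differences of values of $\vp$ which do not lie in $\cE$. Given $B$ with $\mu(B)\le a/2$, apply the Overlap lemma to $B\cup B_l$. We obtain an $(a,2^l,H_l)$-good point $z$ and $n\in[a2^l,2^{l+1}]$ such that $z\notin B$, $T^nz\notin B$ and $|\vp_n(z)|\le1$.

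As $z$ is good, there is $h\in H_l$ such that exactly one of the differences
$$\vp(T^jz+h)-\vp(T^jz),\qquad j<n,$$
lies outside $\cE$. Hence $\vp_n(z+h)-\vp_n(z)\in V+\cE$. By the Inheritance lemma with $c=a/2$, the set $V$ contains a period. This contradicts its definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only finitely many maps $g$ can be obtained from $\vp$ by identifying some of its values, and all of them are admissible. By the Crossing lemma, for almost every $\al$ each of them is either $K$-invariant or has isolated crossings for $T_\al$.

Fix such an $\al$, and suppose that $T_\al$ is ergodic and $\be(T_\al,\vp)<1/r$. The map $\vp\bmod\cE_\al$ is one of the maps $g$. By Proposition \ref{criterion} it does not have isolated crossings, so it is $K$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
It suffices to let $A=\rho O$ be uniformly distributed, with $O\in\operatorname{O}(d)$ and $\rho$ in a fixed compact subinterval of $(0,1/4)$. Implied constants may depend on this interval and on $\al$. For $v\ne0$, each of the random vectors $A^tv$ and $A^{-1}v$ has density $O(|v|^{-d})$, supported in a shell $|u|\asymp|v|$.

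We first prove two estimates which take the place of the Mixing lemma. Let $D$ be a measurable subset of the ball of radius $2$ in $\bR^d$, so that $AD$ embeds in $\bT^d$. Put
$$\cN(A,x)=\#\set{j<n: x+j\al\in AD}.$$
Its mean over $x\in\bT^d$ is $n\rho^d|D|$. We claim that
\begin{equation}\label{moments}
\iint\big(\cN-n\rho^d|D|\big)^2dx\,dA\ll n|D|,\qquad \iint\cN(\cN-1)\,dx\,dA\ll n^2|D|^2.
\end{equation}

For the first estimate, Parseval's identity bounds the inner integral by
$$\sum_{k\ne0}|\widehat{1_D}(A^tk)|^2\min\set{n^2,\idist{k\cdot\al}^{-2}}.$$
By Khintchine's transference principle \cite[Chapter V]{Cas}, a badly approximable $\al$ satisfies $\idist{k\cdot\al}\gg|k|^{-d}$ for all nonzero $k\in\bZ^d$. So the points $k\cdot\al$ with $|k|<2R$, including $0$, are $\gg R^{-d}$ apart in $\bT$. It follows that
$$\sum_{R\le|k|<2R}\min\set{n^2,\idist{k\cdot\al}^{-2}}\ll\sum_{i\ge1}\min\set{n^2,R^{2d}i^{-2}}\ll nR^d.$$
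For $R\le|k|<2R$, the mean over $A$ of $|\widehat{1_D}(A^tk)|^2$ is $\ll R^{-d}\int_{|u|\asymp R}|\widehat{1_D}(u)|^2du$. Summing over dyadic $R$ and using Plancherel's theorem proves the first estimate.

For the second, put $J(u)=|D\cap(D-u)|$, so that $\int J=|D|^2$. The inner integral is at most $n\sum_vJ(A^{-1}v)$, where $v$ runs over the vectors $q\al+p$ with $0<|q|<n$ and $p\in\bZ^d$. These vectors and the origin are $\gg n^{-1/d}$ apart. So for every $R>0$, at most $O(nR^d)$ of them satisfy $R\le|v|<2R$. For each such $v$, the mean over $A$ of $J(A^{-1}v)$ is $\ll R^{-d}\int_{|u|\asymp R}J$. Summing over $R\in2^{\bZ}$ proves the second estimate.

Now choose $h_1,\dots,h_M$ as in the second step of the proof of the Crossing lemma, type (I), for the function $1_E$ on $\bR^d$ with Lebesgue measure. That construction applies unchanged, because $|E\triangle(E-h)|$ is continuous in $h$ and does not vanish identically near $0$. For large $N$ it gives subsets $D_i$ and $D$ of the ball of radius $2$, with $|D_i|=\del/N$ and $|D|=C/N$. For the function $1_{AE}$ on $\bT^d$ and the translations $Ah_1,\dots,Ah_M$, the sets appearing in the first step of that proof are $AD_i$ and $AD$.

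By \eqref{moments} and Chebyshev's inequality, condition (i) fails on a set of pairs $(A,x)$ of measure $O(1/(aC))$. By the second estimate in \eqref{moments}, condition (ii) fails on a set of measure $O(M\del^2)$. This gives \eqref{mean bad} up to a constant factor, with the mean taken over $A$. Fatou's lemma shows, as before, that $1_{AE}$ has isolated crossings for almost every $A$.

The first estimate in \eqref{moments} with $D=E$, together with \eqref{BC}, gives $\be\le1/2$ for almost every $A$. If $1$ were not a period, then $\vp_{AE}\bmod\cE$ would have the same level sets as $1_{AE}$, contradicting Proposition \ref{criterion}. So $1$ is a period for almost every $A$. Finally, $|AE|=\rho^d|E|$ lies outside $\bQ+\bQ\al_1+\dots+\bQ\al_d$ for all but countably many $\rho$. Lemma \ref{reduction} completes the proof.
\end{proof}

\begin{thebibliography}{MRS}
\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

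\bibitem[Cas]{Cas} J. W. S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

\bibitem[CR]{CR} J. Chaika and D. Robertson, \emph{Ergodicity of skew products over linearly recurrent IETs}, J. London Math. Soc. \textbf{100} (2019).

\bibitem[CC1]{CC1} N. Chevallier and J.-P. Conze, \emph{Examples of recurrent or transient stationary walks in $\bR^d$ over a rotation of $\bT^2$}, Contemp. Math. \textbf{485} (2009).

\bibitem[CC2]{CC2} N. Chevallier and J.-P. Conze, \emph{Ergodicity of cocycles over 2-dimensional rotations}, preprint.

\bibitem[CK]{CK} J.-P. Conze and M. Keane, \emph{Ergodicit\'e d'un flot cylindrique}, S\'eminaire de Probabilit\'es, Universit\'e de Rennes, 1976.

\bibitem[CP]{CP} J.-P. Conze and A. Piekniewska, \emph{On multiple ergodicity of affine cocycles over irrational rotations}, Israel J. Math. \textbf{201} (2014).

\bibitem[DF1]{DF1} D. Dolgopyat and B. Fayad, \emph{Deviations of ergodic sums for toral translations I. Convex bodies}, Geom. Funct. Anal. \textbf{24} (2014).

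\bibitem[DF2]{DF2} D. Dolgopyat and B. Fayad, \emph{Limit theorems for toral translations}, Proc. Sympos. Pure Math. \textbf{89} (2015).

\bibitem[HS]{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012).

\bibitem[MRS]{MRS} N. Moshchevitin, A. Rao and U. Shapira, \emph{Badly approximable grids and $k$-divergent lattices}, arXiv:2402.00196.

\bibitem[Or]{Oren} I. Oren, \emph{Ergodicity of cylinder flows arising from irregularities of distribution}, Israel J. Math. \textbf{44} (1983).

\bibitem[Sc1]{Sch1} K. Schmidt, \emph{Cocycles on ergodic transformation groups}, Macmillan Company of India, 1977.

\bibitem[Sc2]{Sch2} K. Schmidt, \emph{A cylinder flow arising from irregularity of distribution}, Compositio Math. \textbf{36} (1978).

\bibitem[Sh]{Sh} U. Shapira, \emph{Grids with dense values}, Comment. Math. Helv. \textbf{88} (2013).

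\bibitem[Y]{Y} J.-C. Yoccoz, \emph{Petits diviseurs en dimension 1}, Ast\'erisque \textbf{231} (1995).
\end{thebibliography}

\end{document}
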